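# A Bogomolnyi Bound for Monopole Crystals in AdS

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove a Bogomolnyi bound for $SU(2)$ Yang-Mills-Higgs theory on $AdS_4$ in a background magnetic field. The bound holds for all non-Abelian configurations and gives the ground state energy at leading order in large $vL$, for every Higgs self-coupling $\lambda\ge0$. For $\lambda v^2L^2\le4$ it is exactly the energy of the Abelian monopole wall. Beyond this value the wall loses to a new phase in which monopoles fill the infra-red and $SU(2)$ stays broken. We also prove that a ground state exists on every admissible torus, show that it is a crystal, and determine the melting temperature to within a factor of two.

## 1. Introduction

Holography turns the question of whether strongly coupled matter crystallizes into a problem in classical field theory. The problem remains hard, because a crystal must be compared with every other state and no symmetry reduces the search.

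Bolognesi and Tong [1] proposed a simple example. The bulk contains an $SU(2)$ gauge field, broken to $U(1)$ by an adjoint scalar with expectation value $v$ and self-coupling $\lambda$. They argued that a uniform magnetic field $B$ on the boundary produces a ground state containing a wall of monopoles. The wall breaks translations, and behind it the field is screened and $SU(2)$ is restored. Their evidence was the Abelian bag approximation [2] and Ward's numerical wall in flat space [3].

The closest subsequent work is that of Sutcliffe [4], who treated $\lambda=0$. His simulations favour a hexagonal wall, and he observed that monopole energies in global $AdS$ lie above the large-charge bag estimate. His rational map ansatz gives upper bounds, but at large charge these exceed the bag energy by a fixed factor. In the other direction, Alvarez and Haddad [5] showed that the usual Bogomolnyi argument fails in $AdS_4$, and obtained a partial bound by assuming a non-negative magnetic charge density. In flat space, Taubes [6] and Sun and Wang [7] have constructed BPS monopoles that approach bags. There all such solutions of a given charge are degenerate, so the question of which is the ground state does not arise.

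The purpose of this paper is to answer that question in $AdS$. Let $L$ be the $AdS$ radius, set $\beta=\lambda v^2L^2\ge 0$, and let $\mathcal E_0/e^2$ be the ground state energy per unit area of the full non-Abelian theory. Our main result is

$$\mathcal E_0\ \ge\ c(\beta)\sqrt{vL}\,B^{3/2}\quad\text{for all }v,\qquad\quad \lim_{vL\to\infty}\frac{\mathcal E_0}{\sqrt{vL}\,B^{3/2}}=c(\beta)\tag{1.1}$$

where the limit is taken at fixed $\beta$. The function $c(\beta)$ is determined by one ordinary differential equation. It rises from $2/\sqrt3$ at $\beta=0$ to $4/3$ as $\beta\to\infty$.

For $\beta\le4$ the lower bound is precisely the bag energy of [1], and its error is bounded independently of $v$. For example, when $\lambda=0$,

$$\tfrac23\sqrt{3vL}\ \le\ \frac{\mathcal E_0}{B^{3/2}}\ \le\ \tfrac23\sqrt{3vL}+1.07\tag{1.2}$$

For $\beta>4$ and large $vL$, the wall of [1] is not the ground state. A competitor with non-zero infra-red Higgs field at large $\lambda$ was raised as a possibility in [1], where it is credited to Ward. We locate the transition exactly and identify the winner. It is a partially screening wall backed by a uniform density of monopoles, which we call a *monopole star*. It resembles Manton's flat space monopole clusters [8] and the electron stars of [9].

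We work throughout on a fixed background, as in Sections 2 and 3 of [1]. We do not treat gravitational backreaction or $\lambda<0$. Nor do we determine which lattice is best, or whether one periodic state is optimal among all periods.

In Section 2 we derive the bound. In Section 3 we show that it is sharp, prove that translations are broken, and describe the infra-red. Section 4 deals with finite temperature. Two technical arguments are given in the Appendix.

## 2. A Bound on Monopoles in AdS

In this section we prove the inequality in (1.1), together with its counterpart in global $AdS$. The idea is to apply the Bogomolnyi argument [10] to a shortened Higgs field rather than to the Higgs field itself.

We use the Lagrangian of [1],

$$\mathcal L=-\frac1{e^2}\Big(\tfrac14F^a_{\mu\nu}F^{a\mu\nu}+\tfrac12D_\mu\phi^aD^\mu\phi^a+V\Big),\qquad V=\frac\lambda8\big(|\phi|^2-v^2\big)^2$$

with $D\phi=d\phi+A\times\phi$. From now on $L=1$, and the metric is $ds^2=(-dt^2+dx^2+dy^2+dz^2)/z^2$.

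We place $(x,y)$ on a flat torus of any shape and size, and write $\langle\,\cdot\,\rangle$ for the average over it. The torus is *admissible* if $B$ times its area lies in $2\pi\mathbb Z$. (All fields are adjoint, so we allow $SO(3)$ bundles.) Electric fields and time derivatives only add to the energy, so we drop them. With $\mathcal B_i=\frac12\epsilon_{ijk}F_{jk}$ and flat norms, $e^2$ times the energy per unit area is

$$\mathcal E=\int_0^\infty dz\,\Big\langle\frac12|\mathcal B|^2+\frac{|D\phi|^2}{2z^2}+\frac{V}{z^4}\Big\rangle\tag{2.1}$$

The sources are homogeneous. At $z=0$ there is a unit adjoint vector $n$ with

$$\phi=vn,\qquad D_xn=D_yn=0,\qquad n\cdot\mathcal B_z=B>0\tag{2.2}$$

A *configuration* is a pair $(A,\phi)$ of finite energy, of Sobolev class $H^1$ on bounded ranges of $z$, with smooth boundary data obeying (2.2). Nothing is imposed in the infra-red. We define $\mathcal E_0$ as the infimum of $\mathcal E$ over all admissible tori and all configurations.

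We need one topological identity. Suppose that an adjoint field $\xi$ has boundary value $an$ with $a$ constant, that $D\xi\in L^2$, and that $\xi/z\in L^2(z>1)$. Then

$$\int dz\,\langle\mathcal B\cdot D\xi\rangle=-aB\tag{2.3}$$

For smooth fields with $\xi=0$ at large $z$, this follows from the Bianchi identity and Stokes' theorem. It extends to $H^1$ fields by approximation, since $H^1\subset L^6$. In general we cut $\xi$ off between $Z$ and $2Z$. The error is at most a constant times $\int_Z^{2Z}\langle|\mathcal B||\xi|/z\rangle$, which vanishes as $Z\to\infty$.

### 2.1 The Comparison Profile

We first define the profile against which all configurations will be measured. Let

$$\nu=0\quad(\beta\le4),\qquad\qquad\nu=\sqrt{1-4/\beta}\quad(\beta>4)$$

and let $f$ minimize

$$I=\int_0^1dt\,\Big(\frac{f'^2}{2t^2}+\frac{\beta(f^2-1)^2}{8t^4}\Big),\qquad f(0)=1,\quad f(1)=\nu$$

A minimizer exists by weak lower semi-continuity. Replacing $f$ by $\min(1,\max(|f|,\nu))$ does not increase $I$, so we take $\nu\le f\le1$. Set $\sigma=-f'(1)\geq 0$.

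By the equation of motion, three times the integrand of $I$ is the derivative of $f'^2/2t-\beta(f^2-1)^2/8t^3$. This expression is $t$ times an integrable function, so its limit at $t=0$ is zero. Hence

$$\sigma^2=6I+\tfrac14\beta(1-\nu^2)^2>0\tag{2.4}$$

Now put $z_1=\sqrt{v(\sigma+\nu)/B}$ and define

$$(\phi_0,\,b_0)=\begin{cases}\big(vf(z/z_1),\ B\big)&z<z_1\\[2pt] \big(v\nu,\ v\nu/z^2\big)&z>z_1\end{cases}\qquad\qquad\xi_0(z)=\int_z^\infty b_0\,dz'\tag{2.5}$$

Here $b_0$ plays the role of the Abelian magnetic field. As distributions, these functions obey

$$\Big(\frac{\phi_0'}{z^2}\Big)'=\frac{V'(\phi_0)}{z^4}-\frac{b_0'}{z}\tag{2.6}$$

For $z<z_1$ this is the equation for $f$. For $z>z_1$ it follows from $V'(v\nu)=-2v\nu$. The delta functions at $z_1$ match by the choice of $z_1$.

Two positivity properties drive the proof:

$$m\equiv1-\frac\lambda4(v^2-\phi_0^2)\ge0,\qquad\qquad\gamma\equiv\frac{\phi_0}{z}-\xi_0\ge0\tag{2.7}$$

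The first holds because $\phi_0\ge v\nu$, and is the origin of the threshold $\beta=4$. For the second, (2.6) gives $\gamma''=2m\phi_0/z^3\ge0$, while $\gamma$ vanishes for $z\ge z_1$.

By (2.4), the scalar energy of the profile is

$$S_0\equiv\int_0^\infty dz\,\Big(\frac{\phi_0'^2}{2z^2}+\frac{V(\phi_0)}{z^4}\Big)=\frac{v^2\sigma^2}{6z_1^3}$$

We also have $\int b_0^2=B^2z_1+v^2\nu^2/3z_1^3$ and $\xi_0(0)=Bz_1+v\nu/z_1$. The combination that appears in the bound is

$$\mathcal E_\star\equiv S_0-\frac12\int b_0^2\,dz+B\xi_0(0)=\frac23B\xi_0(0)=c(\beta)\sqrt v\,B^{3/2},\qquad c(\beta)=\frac23\,\frac{\sigma+2\nu}{\sqrt{\sigma+\nu}}\tag{2.8}$$

The Abelian wall of [1] is obtained by setting $\nu=0$ in these definitions, whatever the value of $\beta$. We call its profile $\phi_{\rm bag}$, its position $z_{\rm bag}$ and its energy $\mathcal E_{\rm bag}=c_{\rm bag}\sqrt vB^{3/2}$. Thus $\mathcal E_\star=\mathcal E_{\rm bag}$ for $\beta\le4$.

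Two cases are explicit. At $\beta=0$ we have $f=1-t^3$ and $c=2/\sqrt3$. At $\beta=4$, the function $\chi=\phi_0/z$ obeys $\chi''=2\chi^3/v^2$ for $z<z_1$, so that $\chi'^2=B^2+\chi^4/v^2$ and

$$c(4)=\frac23\int_0^\infty\frac{ds}{\sqrt{1+s^4}}=\frac{\Gamma(1/4)^2}{6\sqrt\pi}\approx1.236$$

### 2.2 Completing the Square

Write $\phi=h\hat\phi$ with $h=|\phi|$, and set $\hat\phi=0$ where $h=0$. The shortened Higgs field is

$$\xi=\Big(\frac hz-\gamma\Big)_+\hat\phi$$

where $s_+=\max(s,0)$. We will prove that *for all $v>0$ and $\lambda\ge0$, every configuration on every admissible torus obeys*

$$\mathcal E\ \ge\ \mathcal E_\star+\int dz\,\Big\langle\frac12|\mathcal B+D\xi|^2+\frac Q{z^4}\Big\rangle,\qquad Q=\frac\lambda8(h^2-\phi_0^2)^2+m\,(h-\phi_0)^2\ge0\tag{2.9}$$

We begin by expanding the modulus about the profile, in the spirit of the energy splittings used in Ginzburg-Landau theory [11]. Let $g=h-\phi_0$ and $\eta=g/z$. Since $g$ vanishes on the boundary, Hardy's inequality gives

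$$\int dz\,\frac{\langle g^2\rangle}{z^4}\le\frac49\int dz\,\frac{\langle(\partial_zg)^2\rangle}{z^2}<\infty$$

Thus $\nabla\eta$ and $\eta/z$ are square integrable, and $\eta$ vanishes on the boundary. The same inequality shows that cutting $g$ off near $z=0$ and $z=\infty$ converges in the norm $\|\nabla g/z\|_{L^2}$. We may therefore integrate by parts without boundary terms. This gives

$$\int\Big\langle\frac{|\nabla g|^2}{2z^2}\Big\rangle=\int\Big\langle\frac12|\nabla\eta|^2+\frac{g^2}{z^4}\Big\rangle,\qquad\quad\int\Big\langle\frac{\phi_0'\,\partial_zg}{z^2}+\frac{V'(\phi_0)g}{z^4}\Big\rangle=-\int\langle b_0\,\partial_z\eta\rangle$$

where the second identity uses (2.6). We also have the algebraic identities

$$V(h)-V(\phi_0)-V'(\phi_0)g+g^2=Q,\qquad\quad\tfrac12|\nabla\eta|^2-b_0\,\partial_z\eta=\tfrac12|\nabla(\eta+\xi_0)|^2-\tfrac12b_0^2$$

Substituting these four identities into (2.1), and using $|D\phi|^2=|\nabla h|^2+h^2|D\hat\phi|^2$, we find the exact formula

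$$\mathcal E=S_0-\frac12\int b_0^2+\int\Big\langle\frac12|\mathcal B|^2+\frac12|\nabla(\eta+\xi_0)|^2+\frac{h^2}{2z^2}|D\hat\phi|^2+\frac Q{z^4}\Big\rangle\tag{2.10}$$

Now $|\xi|=(\eta+\xi_0)_+$. Because $\gamma\ge0$, the field $\xi$ is a locally Lipschitz function of $z$ and $\phi$, even at the zeros of $\phi$, and it satisfies $|\xi|\le h/z$. Therefore

$$|D\xi|^2\le|\nabla(\eta+\xi_0)|^2+\frac{h^2}{z^2}|D\hat\phi|^2$$

In particular $D\xi\in L^2$. The boundary value of $\xi$ is $\xi_0(0)\,n$, and $|\xi|/z\le h/z^2$ is square integrable for $z>1$. So (2.3) applies and gives

$$\int\big\langle\tfrac12|\mathcal B|^2+\tfrac12|D\xi|^2\big\rangle=B\xi_0(0)+\int\big\langle\tfrac12|\mathcal B+D\xi|^2\big\rangle$$

Together with (2.8) and (2.10), this proves (2.9). We assumed no symmetry and no sign for the magnetic charge density.

### 2.3 Monopoles in Global AdS

The same argument bounds the mass of a monopole of finite charge. We take $\lambda=0$ and write the metric as $w^2(-d\tau^2+d\theta^2+\sin^2\theta\,d\Omega_2^2)$, with $w=1/\cos\theta$. Then $e^2E=\frac12\int(|\mathcal B|^2+w^2|D\phi|^2)$, integrated over a unit hemisphere. On the boundary $|\phi|=v$, the tangential derivatives $D\phi$ vanish, and the total flux is $4\pi N$, distributed in any way. We claim that

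$$E\ \ge\ \frac{2\pi}{e^2}\,\min_{R>0}\Big[\frac{N^2}R+\frac{v^2}{R^{-1}-\tan^{-1}R^{-1}}\Big]\tag{2.11}$$

The right-hand side is the spherical bag energy of [1].

Take $N>0$ and let $R=\tan\theta_1$ achieve the minimum. Let $\phi_0$ be the corresponding bag profile. It vanishes for $\theta\le\theta_1$, solves $\nabla\cdot(w^2\nabla\phi_0)=0$ outside, and its energy $S_0/e^2$ is the second term of (2.11). Set $\xi_0=N(\cot\theta_1-\cot\theta)_+$.

Stationarity in $R$ says that $w\phi_0'=\xi_0'$ just outside $\theta_1$. Hence $\nabla\cdot(w^2\nabla\phi_0)=w\nabla^2\xi_0$, which replaces (2.6). Since $\nabla^2w=(2w^2+1)w$, the radial function $\gamma=w\phi_0-\xi_0$ obeys $\nabla^2\gamma=(2w^2+1)w\phi_0\ge0$. It vanishes inside the bag, so $\gamma\ge0$.

With $\eta=w(h-\phi_0)$, the integrations by parts of Section 2.2 now give

$$e^2E=S_0-\frac12\int|\nabla\xi_0|^2+\frac12\int\Big(|\mathcal B|^2+|\nabla(\eta+\xi_0)|^2+w^2h^2|D\hat\phi|^2+(2w^2+1)\eta^2\Big)$$

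The second term is $-2\pi N^2/R$. Taking $\xi=(wh-\gamma)_+\hat\phi$, the third is at least $|\int\mathcal B\cdot D\xi|=4\pi N^2/R$. This proves (2.11).

The simulations of [4] correspond to $v=2$. In units of $4\pi v/e^2$, the bound is $1.32$, $16.89$ and $60.13$ for $N=1$, $7$ and $17$. The reported energies are $1.39$, $17.29$ and $60.07$. The last lies $0.1\%$ below the bound, well within the $1\%$ numerical error that [4] finds in the charge at $N=17$.

## 3. The Physics of the Ground State

We now return to planar $AdS$. We first construct configurations that approach the bound, and then use it to describe the states of lowest energy.

### 3.1 The Wall

We will show that *for all $v>0$ and $\lambda\ge0$,*

$$\mathcal E_0\le\mathcal E_{\rm bag}+1.07\,B^{3/2}\tag{3.1}$$

For $\beta\le4$, this completes the proof of (1.1) and (1.2). We use the form of Sutcliffe's ansatz [4], but with a map to the sphere that preserves area rather than angles. This keeps the magnetic field in front of the wall exactly uniform.

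In the triangle $|y|\le x\le1$, define a unit vector $n(x,y)$ by its polar angles,

$$\cos\vartheta=1-x^2,\qquad\varphi=\frac{\pi y}{4x}$$

Quarter turns extend this to a map from the square $[-1,1]^2$ onto the northern hemisphere. Extend it to the plane by pairing each reflection in a side of the square with reflection in the equator. The result is a doubly periodic Lipschitz map with constant Jacobian $\pi/2$. In the triangle,

$$|dn|^2=\frac4{2-x^2}+\frac{\pi^2}{16}(2-x^2)\Big(1+\frac{y^2}{x^2}\Big)$$

whose average is $4\ln2+\pi^2/8$. Rescale and orient the plane so that $n\cdot(\partial_xn\times\partial_yn)=-B$. Then

$$G\equiv\langle|dn|^2\rangle=\Big(\frac{8\ln2}\pi+\frac\pi4\Big)B<2.551\,B$$

Take $\phi=\phi_{\rm bag}(z)\,n$ and $A=-(1-u(z))\,n\times dn$. A direct computation gives

$$Dn=u\,dn,\qquad\mathcal B_z=B(1-u^2)\,n,\qquad F_{zi}=u'\,n\times\partial_in$$

Choose $u=0$ for $z\le z_{\rm bag}$ and $u=\tanh\big(B(z-z_{\rm bag})/\sqrt G\big)$ beyond. Since $u\,\phi_{\rm bag}=0$ everywhere,

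$$\mathcal E=\mathcal E_{\rm bag}+\frac12\int_{z_{\rm bag}}^\infty dz\,\big[B^2(1-u^2)^2+Gu'^2\big]=\mathcal E_{\rm bag}+\frac23B\sqrt G<\mathcal E_{\rm bag}+1.065\,B^{3/2}$$

It remains to smooth the creases in $n$. Take smooth periodic unit vectors $n_k\to n$ in $W^{1,4}$. Their Jacobians $J_k$ tend to $-B$ in $L^2$, and eventually have mean $-B$ because the degree is unchanged. So there are smooth one-forms $C_k\to0$ in $H^1$ with $dC_k=(B+J_k)\,dx\wedge dy$. Replace $n$ by $n_k$ and add $(1-u^2)C_kn_k$ to $A$. Then (2.2) holds exactly, the scalar energy is unchanged, and the curvature converges in $L^2$. This proves (3.1).

### 3.2 The Star

For $\beta>4$ the field $b_0$ drops only partially at $z_1$ and then decays as $1/z^2$. This requires monopoles throughout $z>z_1$, with number per unit proper volume

$$-\frac{z^3b_0'}{4\pi}=\frac{v\nu}{2\pi}$$

In the Appendix we assemble this distribution from individual monopoles and show that its energy is $\mathcal E_\star(1+o(1))$ as $v\to\infty$. That completes the proof of (1.1).

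To see that the star strictly beats the wall, apply (2.9) to the configuration of Section 3.1. Beyond $Z=\max(z_1,z_{\rm bag})$ it has $Q=\beta v^2\nu^4/8$, so

$$\mathcal E_{\rm bag}+1.07\,B^{3/2}\ \ge\ \mathcal E_\star+\frac{\beta v^2\nu^4}{24Z^3}$$

Since $Z\propto\sqrt{v/B}$, the last term is a positive constant times $\sqrt vB^{3/2}$. Sending $v\to\infty$ gives

$$c(\beta)<c_{\rm bag}(\beta)\qquad\text{for every }\beta>4$$

The discrepancy grows without limit. By (2.4), $c_{\rm bag}\ge\frac23(\beta/4)^{1/4}$. For the star, the trial function $f=1-(1-\nu)t^3$ shows that $I=O(1/\beta)$, so $\sigma\to0$ and $c\to4/3$. Since $\mathcal E_0$ is non-decreasing in $\lambda$, (1.1) gives $2/\sqrt3\le c(\beta)\le4/3$ for all $\beta$.

The threshold has a simple meaning. In the $SU(2)$ vacuum the scalar has mass squared $-\beta/2$, which reaches the conformally coupled value $-2$ at $\beta=4$. The wall therefore loses before this vacuum violates the BF bound at $\beta=9/2$.

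### 3.3 The Lattice Structure

In the Appendix we show that *on every admissible torus, with given boundary data, the energy has a minimizer, which is a smooth solution of the field equations for $z>0$.* We now show that it is a crystal, for every $v>0$ and $\lambda\geq 0$.

Lift a configuration to the plane, and let $\Gamma$ be the group of translations that preserve it up to a gauge transformation. We claim that *$\Gamma$ is a discrete lattice whose unit cell carries flux in $2\pi\mathbb Z$, and that no non-trivial element of the boundary $U(1)$ preserves the configuration.*

Suppose first that a non-trivial gauge transformation fixes $(A,\phi)$. It is covariantly constant, and on the boundary it is a rotation about $n$. Its axis then extends $n$ to a covariantly constant unit vector in the bulk. This extension is unique, and hence periodic. Applying (2.3) to $\xi=\zeta(z)n$, for arbitrary $\zeta$ of bounded support, gives $\langle n\cdot\mathcal B_z\rangle=B$ at almost every depth. Thus

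$$\mathcal E\ge\int dz\,\tfrac12B^2\tag{3.2}$$

which is infinite. No such transformation exists, so the $U(1)$ is completely broken.

Now take $a,a'\in\Gamma$, each accompanied by its gauge transformation. On the boundary they preserve a $U(1)$ connection of curvature $B$, so they act as magnetic translations [12]. Their commutator is a gauge transformation that fixes $(A,\phi)$ and rotates about $n$ on the boundary through the angle $\pm B\,a\times a'$. By the previous paragraph it is trivial, so

$$B\,a\times a'\in2\pi\mathbb Z\qquad\text{for all }a,a'\in\Gamma$$

Letting $a'$ run over the two periods of the torus confines $a$ to a discrete set. Applying the same condition to a basis of $\Gamma$ quantizes the flux. In particular, both homogeneous and striped states are excluded.

### 3.4 The Infra-Red

The remainder in (2.9) forces every low energy state to resemble the profile (2.5). Let $\Delta=\mathcal E-\mathcal E_\star$ and $\beta\ne4$. Below, $C$ denotes constants independent of $v$, $B$ and the torus.

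We have $Q\ge\frac18|\beta-4|(h-\phi_0)^2$. This follows from the second term of $Q$ when $\beta<4$, and from the first when $\beta>4$. Hence, with $t=z/z_1$,

$$\int_0^\infty\frac{dt}{t^4}\,\frac{\langle(|\phi|-\phi_0)^2\rangle}{v^2}\le C\,\frac{\Delta}{\mathcal E_\star}\tag{3.3}$$

Behind the wall $\xi=\phi/z$, so the Abelian field $b=\hat\phi\cdot\mathcal B_z$ obeys

$$b-b_0=\hat\phi\cdot(\mathcal B_z+D_z\xi)-\partial_z\eta$$

Multiply by a smooth function $\zeta(t)$ with compact support in $t>1$, and integrate the last term by parts. The Cauchy-Schwarz inequality, with (2.9) and (3.3), gives

$$\Big|\int dt\,\zeta\,\langle b-b_0\rangle\Big|\le C_\zeta\,B\sqrt{\Delta/\mathcal E_\star}\tag{3.4}$$

By (1.1), $\Delta/\mathcal E_\star\to0$ as $v\to\infty$ for any states with $\mathcal E/\mathcal E_0\to1$. For $\beta>4$, all such states are therefore stars. On any fixed range of $z/z_1>1$, they have $|\phi|/v\to\nu$ in mean square, and their flux approaches $v\nu/z^2$ in the sense of (3.4).

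For $\beta<4$, (3.3) says instead that $|\phi|/v\to0$ behind the wall. In this case we can also control the full non-Abelian field. Let $\zeta$ rise linearly from $0$ at $z_1$ to $1$ at $2z_1$, and be constant elsewhere. Applying (2.3) to $\zeta^2\xi$ gives

$$\int\zeta^2\langle|\mathcal B|^2+|D\xi|^2\rangle=\int\zeta^2\langle|\mathcal B+D\xi|^2\rangle+4\int\zeta\zeta'\langle\xi\cdot\mathcal B_z\rangle$$

The last term is at most $\frac12\int\zeta^2\langle|\mathcal B|^2\rangle+32\int_{z_1}^\infty\langle h^2\rangle/z^4$. Therefore

$$\int_{2z_1}^\infty dz\,\langle|\mathcal B|^2\rangle\le C\Delta$$

For any state at least as good as that of Section 3.1, the right-hand side is $O(B^{3/2})$, while the total energy grows as $\sqrt vB^{3/2}$. This establishes, at leading order in large $v$, the screening and symmetry restoration proposed in [1].

## 4. Finite Temperature and Melting

In this section we replace the background by a fixed Schwarzschild black brane, with $U(z)=1-z^3/z_h^3$ and temperature $T=3/4\pi z_h$. The classical free energy of the matter fields is

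$$\mathcal E_T=\int_0^{z_h}dz\,\Big\langle\frac{|\mathcal B_z|^2+U|\mathcal B_\parallel|^2}2+\frac{U|D_z\phi|^2+|D_\parallel\phi|^2}{2z^2}+\frac V{z^4}\Big\rangle\tag{4.1}$$

where $\parallel$ denotes the $x$ and $y$ components. The uniform Abelian state, with $|\phi|=v$ and field $B$, now has finite free energy $\frac12B^2z_h$.

By (3.2), any configuration with lower free energy is a crystal in the sense of Section 3.3. We define the melting temperature $T_m$ as the supremum of the temperatures at which such a configuration exists.

### 4.1 Bounds on the Melting Temperature

#### Low Temperature

Since $U\le1$, restricting a zero temperature configuration to $z<z_h$ gives $\mathcal E_T\le\mathcal E$. The uniform state therefore loses whenever $\frac12B^2z_h>\mathcal E_0$.

#### High Temperature

We claim that *the uniform state is a global minimum whenever $Bz_h^2\le2.2\,v$.* With $t=z/z_h$, the inequality $1+t+t^2\ge3t$ gives $t(1-t)/\sqrt{1-t^3}\le1/(2\sqrt3)$. Since $2.2<4\sqrt3/\pi$, our assumption implies

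$$\frac\pi{2v}B(z_h-z)\le\frac{\sqrt U}z\tag{4.2}$$

This time we take

$$\xi=B(z_h-z)\,\psi,\qquad\psi=\hat\phi\,\sin\alpha,\qquad\alpha=\frac\pi2\min(h/v,1)$$

We have $|\partial_j\alpha|\le\pi|\partial_jh|/2v$ and $\sin\alpha\le\pi h/2v$. Splitting $\mathcal B_j$ into parts along and orthogonal to $\hat\phi$ then gives, for each direction $j$,

$$|\mathcal B_j\cdot D_j\psi|\le\frac\pi{2v}|D_j\phi|\sqrt{|\mathcal B_j|^2-(\psi\cdot\mathcal B_j)^2}$$

Let $\varepsilon$ be the integrand of (4.1). Using (4.2) and the arithmetic-geometric mean inequality in each direction, we find $B(z_h-z)|\mathcal B\cdot D\psi|\le\varepsilon-\frac12(\psi\cdot\mathcal B_z)^2$. Hence

$$\varepsilon+\mathcal B\cdot D\xi\ \ge\ \tfrac12(\psi\cdot\mathcal B_z)^2-B\,\psi\cdot\mathcal B_z\ \ge\ -\tfrac12B^2$$

The horizon contributes nothing to (2.3), because $\xi$ vanishes linearly there and $\mathcal B_z\in L^2$. So $\int\langle\mathcal B\cdot D\xi\rangle=-B^2z_h$. Integrating the last inequality gives $\mathcal E_T\ge\frac12B^2z_h$, as claimed.

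Together, the two regimes show that for all $v>0$ and $\lambda\ge0$,

$$\frac{3B^2}{8\pi\mathcal E_0}\ \le\ T_m\ \le\ 0.161\sqrt{\frac Bv}\tag{4.3}$$

Since $c(\beta)\le4/3$, the left-hand side exceeds $0.089\sqrt{B/v}$ once $v$ is large.

### 4.2 The Nature of the Transition

At large $v$, the crystal does not form through a linear instability. Consider a smooth configuration with $h\ge z_h\sqrt B$ everywhere, so that the W-boson mass lies above the Ambjørn-Olesen threshold [13]. As $\phi$ has no zeros, the 't Hooft flux is conserved:

$$\langle\hat\phi\cdot\mathcal B_z\rangle=B+\langle\hat\phi\cdot(D_x\hat\phi\times D_y\hat\phi)\rangle$$

It follows that $\langle|\mathcal B_z|^2\rangle\ge B^2-B\langle|D_\parallel\hat\phi|^2\rangle$. The deficit is made up by the Higgs term, since $h^2/z^2\ge B$. Thus $\mathcal E_T\ge\frac12B^2z_h$.

The uniform state is therefore locally stable for all $T>3\sqrt B/4\pi v$. At large $v$ this range extends far below $T_m$. Moreover, near $T_m$ any state that beats the uniform one must somewhere have $|\phi|<z_h\sqrt B=O(\sqrt v)$, in contrast to $|\phi|=v$. The transition is discontinuous in this sense, in agreement with the first order transition found in the Abelian approximation of [1].

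## Appendix: Existence and Gluing

#### Existence of Minimizers

Fix an admissible torus and boundary data obeying (2.2). Finite energy configurations exist. Keep the boundary fields for small $z$, switch off $\phi$ by $z=1$, and then interpolate $A$ to a flat connection by $z=2$. Both $SO(3)$ bundles on the torus admit flat connections.

Take a minimizing sequence $(A_k,\phi_k)$. We may assume that $|\phi_k|\le v$, since truncating the modulus does not raise the energy. We use Uhlenbeck's weak compactness theorem in the following form [14, Theorem A′]. Let a 3-manifold, possibly with boundary, be exhausted by compact deformation retracts, and let the curvatures be bounded in $L^2$ on each of them. Then, after $H^2_{\rm loc}$ gauge transformations $g_k$, a subsequence of the connections converges weakly in $H^1$ on each.

Apply this to the slabs $0\le z\le Z$. As $D\phi_k$ is bounded in $L^2$ on each slab, a further subsequence of the transformed $\phi_k$ also converges weakly in $H^1$. The embedding $H^1\subset L^4$ is compact, so the energy on each slab is lower semi-continuous. Letting $Z\to\infty$, the limit has energy no greater than the infimum.

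It remains to check the boundary data. On the boundary, $g_k$ relates a fixed smooth connection to connections bounded in $H^{1/2}$. The transformation law bounds $g_k$ there, first in $W^{1,4}$ and then in $H^{3/2}$. A subsequence converges uniformly to some $g\in H^{3/2}$. This is homotopic to $g_k$ for large $k$, so it extends to an $H^2_{\rm loc}$ gauge transformation of the bulk. Undoing it restores the boundary data.

The limit is therefore a minimizer, and so a weak solution. In three dimensions such solutions are smooth in the interior in a local Coulomb gauge, by the usual elliptic bootstrap [15, Chapter V].

#### Building the Star

We glue monopole cores into an Abelian background, as in [6, 15]. Only a trial configuration is needed. Fix $\beta>4$, $B$, a positive integer $M$ and $\delta>0$, and take a square torus of area $4\pi M/B$. Here $O(1)$ means bounded as $v\to\infty$ with these data fixed.

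*Positions.* The staircase $b_M=(B/M)\lfloor Mb_0/B\rfloor$ descends from $B$ to $0$ in $M$ steps of size $B/M$, some of which may coincide. The steps lie at depths $z^{(k)}\ge z_1$ that are fixed multiples of $z_1$. Place points $p_k$ at these depths, over distinct fixed points of the torus. The local W-boson masses $\mu_k=v\nu/z^{(k)}=\xi_0(z^{(k)})$ grow as $\sqrt v$.

*The Abelian field.* Choose a vector field $\mathbf K$ on $T^2\times\mathbb R$, smooth and divergence free away from the origin, which equals

- $-\hat{\mathbf r}/r^2$ near the origin,
- $(B/M)\hat{\mathbf z}$ for $z<-1$,
- zero for $z>1$.

It exists because the fluxes balance. The sum $\mathbf b=\sum_k\mathbf K(\,\cdot-p_k)$ has all its periods in $4\pi\mathbb Z$. It is therefore the field of an Abelian connection away from the $p_k$, and for large $v$ it equals $B\hat{\mathbf z}$ on the boundary. Near $p_k$ it is a Dirac field plus the curvature of a one-form $C_k$. We take $C_k(p_k)=0$, with first derivatives of size $O(1)$.

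*The cores.* The Prasad-Sommerfield monopole [10] of unit Higgs length has flat space energy $4\pi$. Cut off its two profile functions between radii $\rho/2$ and $\rho$, so that $|\Phi|=1$ and $D\Phi=0$ for $r\ge\rho$. This costs $O(1/\rho)$, so we may fix $\rho$ such that the energy, including the Coulomb tail, is at most $4\pi(1+\delta)$. Shrink lengths by $\mu_k$ and centre the result on $p_k$, with inward flux. This gives $(A_k,\Phi_k)$ with

$$\frac12\int_{\mathbb R^3}\big(|\mathcal B_k|^2+\mu_k^2|D\Phi_k|^2\big)\le4\pi(1+\delta)\mu_k$$

Near $p_k$, set $A=A_k+C_k\Phi_k$ and $\phi=\phi_0(z)\Phi_k$. Outside the core $r\le\rho/\mu_k$, this is Abelian with field $\mathbf b$ and $|\phi|=\phi_0$. A spherical shell is simply connected, so it matches the exterior Abelian configuration up to a gauge transformation.

*The energy.* In a core, $(\phi_0/z)'$, $\phi_0'/z$ and $V/z^4$ are all $O(1)$. Hence $\mathcal B=\mathcal B_k+O(1)$ and $D\phi/z=\mu_kD\Phi_k+O(1)$. The leading terms are $O(\mu_k^2)$ and the volume is $O(\mu_k^{-3})$, so these corrections contribute $o(1)$.

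Outside the cores, the scalar energy per unit area is at most $S_0$. The magnetic energy consists of $\frac12\int b_M^2$ per unit area, the Coulomb tails already counted, and terms of size $O(1)$. Therefore

$$\mathcal E\le S_0+\frac12\int b_M^2\,dz+(1+\delta)\frac BM\sum_k\mu_k+O(1)$$

Integrating by parts,

$$\frac BM\sum_k\mu_k=-\int\xi_0\,db_M=B\xi_0(0)-\int b_0b_M\,dz$$

Since $0\le b_0-b_M\le\min(b_0,B/M)$, we also have $\int(b_0-b_M)^2\le B\xi_0(0)/M$. Using (2.8),

$$\mathcal E\le\mathcal E_\star+\frac12\int(b_0-b_M)^2dz+\delta B\xi_0(0)+O(1)\le\Big(1+\frac3{4M}+\frac{3\delta}2\Big)\mathcal E_\star+O(1)$$

Send $v\to\infty$, and then $M\to\infty$ and $\delta\to0$. Together with (2.9), this gives $\mathcal E_0/\mathcal E_\star\to1$.
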